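\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\newtheorem{exa}[theo]{Example}

\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\ce{\mathcal{E}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cn{\mathcal{N}}
\newcommand\mbbd{\mathbb{D}}
\newcommand\Hom{\operatorname{Hom}}


\begin{document}
\title[Colax adjunctions out of Kleisli 2-categories]{Colax adjunctions out of Kleisli 2-categories: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v{S}t\v{e}p\'an's theorem that a biadjunction whose left adjoint factors through the Kleisli 2-category of a lax-idempotent pseudomonad induces a colax adjunction. We show that pseudonatural transformations extend uniquely to colax ones along the free algebra pseudofunctor, and that modifications extend with them. The colax adjunction then has the components of the given biadjunction and inherits its swallowtail identities. The original proof rests on a generalization of a theorem of Bunge and Gray. We do not use that result, but we give a separate short proof of it too.
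\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic source of biadjunctions in two-dimensional monad theory is the theorem of Blackwell, Kelly and Power which carries an adjunction from strict morphisms of algebras over to pseudo morphisms \cite[Section 5]{bkp}. \v{S}t\v{e}p\'an \cite{stepan} found its counterpart for lax morphisms, and stated it, in dual form, for an arbitrary lax-idempotent pseudomonad $D$ on a 2-category $\ck$. Write $J:\ck\to\ck_D$ for the free algebra pseudofunctor into the Kleisli 2-category. His \textit{main colax adjunction theorem} \cite[Theorem 4.15]{stepan} says that whenever $G:\ck_D\to\cl$ is a pseudofunctor and $GJ$ has a right biadjoint $H$, the pseudofunctor $JH$ is a right colax adjoint of $G$. The change-of-base and weak completeness results of that paper are derived from this theorem.

The proof in \cite{stepan} has four stages. Each object $HL$ is shown to be a pseudo-$D$-algebra, by means of a characterization of algebras (Propositions 4.9 and 4.13 there). The algebra structure is used to produce right $G$-lifts along the counit (with the computation in Lemma A.2). A right colax adjoint is built from these lifts, using a generalization of a theorem of Bunge \cite{bunge} and Gray \cite{gray} (Theorem 3.3 and Lemma A.1). Finally, this adjoint is identified with $JH$. The thesis \cite[Theorem 5.3.15]{thesis} also goes through the theorem of Bunge and Gray, and we know of no other proof.

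Our proof needs none of these stages. If $c$ is the unit of the biadjunction, then $Jc:J\Rightarrow JHGJ$ already specifies the unit we want on all objects of $\ck_D$ and on all 1-cells of the form $Jf$. Up to composition and isomorphism, the only other 1-cells are right adjoints of these, and $Jc$ extends to them by taking mates. The counit and the two modifications are taken from the biadjunction. The swallowtail identities only involve the unit at 1-cells of the form $Jf$, so they hold already.

The ideas behind the extension step are classical. Lemma \ref{LEM_adj} is one of the standard forms of lax-idempotency (\cite{kock}, \cite{marmolejo}), and Lemma \ref{LEM_e} is an instance of doctrinal adjunction \cite{kelly}. Proposition \ref{PROP_ext} is suggested by two known facts: pseudofunctors out of a Kleisli bicategory are the pseudoalgebras for precomposition with the pseudomonad (\cite[Theorem 4.3]{chp}, see also \cite[Proposition 2.2.1]{miranda}), and every 1-cell between algebras for a lax-idempotent 2-monad is a lax morphism in a unique way (\cite{kock}, \cite{kellylack}). We prove all three statements directly and rely on none of these results.

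Section \ref{SEC_background} fixes the definitions. Section \ref{SEC_kleisli} contains the proof of the main theorem (Theorem \ref{THM_main}). Since the generalized theorem of Bunge and Gray is of interest in itself, we reprove it in Section \ref{SEC_bunge}, where one uniqueness argument in a comma 2-category replaces the computations of \cite[Lemma A.1]{stepan}. Sections \ref{SEC_kleisli} and \ref{SEC_bunge} are independent of each other.

\medskip

\noindent\textbf{Prerequisites}: We take for granted the elementary calculus of pseudofunctors, transformations and adjunctions in a 2-category \cite{jy}, and the construction of a left biadjoint from biuniversal arrows \cite[Chapter 9]{fiore}.

\section{Background}\label{SEC_background}

\subsection{Colax transformations and modifications}

We write $\cdot$ for composition of 1-cells and for whiskering, and $\circ$ for vertical composition of 2-cells. The former binds more tightly. The constraints of any colax functor $F$ are denoted by $\gamma:F(g\cdot f)\Rightarrow Fg\cdot Ff$ and $\iota:F1\Rightarrow 1$. For a pseudofunctor they are invertible.

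\begin{defi}
A \textit{colax transformation} $\beta:F\Rightarrow F'$ between colax functors has 1-cells $\beta_X:FX\to F'X$ and, for $f:X\to Y$, 2-cells $\beta_f:\beta_Y\cdot Ff\Rightarrow F'f\cdot\beta_X$, such that for all $\theta:f\Rightarrow f'$ and $g:Y\to Z$:
\begin{align}
F'\theta\cdot\beta_X\circ\beta_f&=\beta_{f'}\circ\beta_Y\cdot F\theta,\tag{T1}\label{T1}\\
\gamma\cdot\beta_X\circ\beta_{g\cdot f}&=F'g\cdot\beta_f\circ\beta_g\cdot Ff\circ\beta_Z\cdot\gamma,\tag{T2}\label{T2}\\
\iota\cdot\beta_X\circ\beta_{1_X}&=\beta_X\cdot\iota.\tag{T3}\label{T3}
\end{align}
It is \textit{pseudonatural} if all $\beta_f$ are invertible. A \textit{modification} $\Gamma:\beta\to\beta'$ is a family of 2-cells $\Gamma_X:\beta_X\Rightarrow\beta'_X$ such that for all $f:X\to Y$:
\begin{equation}
\beta'_f\circ\Gamma_Y\cdot Ff=F'f\cdot\Gamma_X\circ\beta_f.\tag{M}\label{M}
\end{equation}
Colax transformations compose by the rule $(\delta\cdot\beta)_f=\delta_f\cdot\beta_X\circ\delta_Y\cdot\beta_f$.
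\end{defi}

\begin{nota}\label{NOT_bracket}
Given a pseudofunctor $F$ and a 2-cell $\theta:f_m\cdots f_1\Rightarrow g_n\cdots g_1$ with $m,n\geq 0$, we write
\[
F[\theta]:Ff_m\cdots Ff_1\Rightarrow Fg_n\cdots Fg_1
\]
for $F\theta$ composed on both sides with the constraints of $F$. By the pseudofunctor axioms, $F[-]$ preserves identities, vertical composites and whiskerings, and therefore adjunctions. Also $F'[F[\theta]]=(F'F)[\theta]$. For a colax transformation $\beta$, the colax transformation $F\beta$ has components $F\beta_X$ and $F[\beta_f]$, and $\beta F$ has components $\beta_{FX}$ and $\beta_{Ff}$. Applying $F[-]$ to the components of a modification gives a modification.
\end{nota}

\begin{exa}\label{EX_interchange}
Let $\alpha:S\Rightarrow S':\ck\to\cn$ and $y:1_\ck\Rightarrow D$ be pseudonatural transformations between pseudofunctors. The 2-cells $\alpha_{y_A}$ form an invertible modification $\alpha D\cdot Sy\to S'y\cdot\alpha$. Indeed, \eqref{M} at $f$ is \eqref{T1} for $\alpha$ at the 2-cell $y_f$, expanded using \eqref{T2}.
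\end{exa}

\subsection{Colax adjunctions}

The following is the definition used in \cite{stepan}, written out in components.

\begin{defi}
A \textit{colax adjunction} $(\eta,\epsilon,\Psi,\Phi)$ between pseudofunctors $F:\ca\to\cb$ (the left adjoint) and $V:\cb\to\ca$ (the right adjoint) consists of colax transformations $\eta:1\Rightarrow VF$, $\epsilon:FV\Rightarrow 1$ and modifications
\[
\Psi:\epsilon F\cdot F\eta\to 1_F,\qquad \Phi:1_V\to V\epsilon\cdot\eta V,
\]
which satisfy the \textit{swallowtail identities} for all $A\in\ca$, $B\in\cb$:
\begin{align}
V[\Psi_A]\cdot\eta_A\circ V\epsilon_{FA}\cdot\eta_{\eta_A}\circ\Phi_{FA}\cdot\eta_A&=1_{\eta_A},\tag{S1}\label{S1}\\
\epsilon_B\cdot\Psi_{VB}\circ\epsilon_{\epsilon_B}\cdot F\eta_{VB}\circ\epsilon_B\cdot F[\Phi_B]&=1_{\epsilon_B}.\tag{S2}\label{S2}
\end{align}
It is a \textit{biadjunction} if $\eta,\epsilon$ are pseudonatural and $\Psi,\Phi$ are invertible.
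\end{defi}

\subsection{Left Kan pseudomonads}

Like \cite{stepan}, we work with the presentation of lax-idempotent pseudomonads due to Marmolejo and Wood \cite{mw}.

\begin{defi}
A \textit{left Kan pseudomonad} $(D,y)$ on a 2-category $\ck$ assigns to each object $A$ a 1-cell $y_A:A\to DA$, and to each $f:A\to DB$ a left Kan extension $f^\mbbd:DA\to DB$ along $y_A$ whose 2-cell $\mbbd_f:f\Rightarrow f^\mbbd\cdot y_A$ is invertible. One requires that $(1_{DA},1_{y_A})$ be a left Kan extension of $y_A$ along $y_A$, and that each $g^\mbbd$ preserve the extensions $(f^\mbbd,\mbbd_f)$.

The \textit{Kleisli 2-category} $\ck_D$ has an object $JA$, the free algebra on $A$, for each $A\in\ck$. Its 1-cells $JA\to JB$ are the 1-cells $DA\to DB$ that preserve $(f^\mbbd,\mbbd_f)$ for all $f:C\to DA$, and its 2-cells are those of $\ck$. The forgetful 2-functor $U:\ck_D\to\ck$ sends $JA$ to $DA$. We usually omit it on 1-cells and 2-cells.
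\end{defi}

Thus a free algebra remembers its generating object. Remark \ref{REM_labels} explains why this convention is harmless.

A 1-cell $h:JA\to X$ of $\ck_D$ preserves the extension $y_A^\mbbd$, hence also the isomorphic extension $1_{DA}$. In other words, for \textbf{every} 1-cell $k:DA\to UX$ of $\ck$, whiskering with $y_A$ is a bijection between sets of 2-cells:
\begin{equation}\label{EQ_kan}
\Hom(h,k)\cong\Hom(h\cdot y_A,\,k\cdot y_A).
\end{equation}
As $f\cong f^\mbbd\cdot y_A$, it follows that $(-)\cdot y_A:\ck_D(JA,X)\to\ck(A,UX)$ is an equivalence. So the $y_A$ are biuniversal arrows, and the usual construction of a left biadjoint to $U$ gives the following.
\begin{itemize}
\item A pseudofunctor $J:\ck\to\ck_D$ (called $J_D$ in \cite{stepan}) with $Jf=(y_B\cdot f)^\mbbd$ for $f:A\to B$. The rest of its structure is determined by asking that $y_f:=\mbbd_{y_B\cdot f}$ make $y:1\Rightarrow D:=UJ$ pseudonatural.
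\item A pseudonatural transformation $p:JU\Rightarrow 1$ with $p_X=(1_{UX})^\mbbd$. Its 2-cells are determined by asking that $\phi_X:=\mbbd_{1_{UX}}$ define a modification $1_U\to Up\cdot yU$.
\item An invertible modification $\nu:1_J\to pJ\cdot Jy$, determined by
\begin{equation}\label{EQ_nu}
\nu_A\cdot y_A=p_{JA}\cdot y_{y_A}\circ\phi_{JA}\cdot y_A.
\end{equation}
\end{itemize}

\section{On transformations out of the Kleisli 2-category}\label{SEC_kleisli}

Fix a left Kan pseudomonad $(D,y)$ on $\ck$. In \ref{SUB_ext} we extend transformations and modifications along $J$, and in \ref{SUB_main} we apply this to a biadjunction.

\subsection{Extension along the free algebra pseudofunctor}\label{SUB_ext}

\begin{lemma}\label{LEM_adj}
The 2-cell $\nu_A$ is the unit of an adjunction $Jy_A\dashv p_{JA}$ in $\ck_D$.
\end{lemma}
\begin{proof}
Put $d=Jy_A$, $r=p_{JA}$ and $z=y_{DA}$. For $a:JA\to Z$ and $b:JDA\to Z$ in $\ck_D$ we have bijections
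\begin{align*}
\Hom(a\cdot r,b)&\cong\Hom(a\cdot r\cdot z,\,b\cdot z)\cong\Hom(a,\,b\cdot z)\cong\Hom(a\cdot y_A,\,b\cdot z\cdot y_A)\\
&\cong\Hom(a\cdot y_A,\,b\cdot d\cdot y_A)\cong\Hom(a,\,b\cdot d).
\end{align*}
The second and fourth are composition with $a\cdot\phi_{JA}$ and $b\cdot y_{y_A}$, and the others are \eqref{EQ_kan}. By \eqref{EQ_nu} and interchange, the composite is $\theta\mapsto\theta\cdot d\circ a\cdot\nu_A$. Taking $a=d$, $b=1$ gives $\kappa:d\cdot r\Rightarrow 1$ with $\kappa\cdot d\circ d\cdot\nu_A=1_d$. Taking $a=1$, $b=r$, both $r\cdot\kappa\circ\nu_A\cdot r$ and $1_r$ are sent to $\nu_A$, so they are equal.
\end{proof}

\begin{lemma}\label{LEM_e}
There is a colax transformation $e:1_{\ck_D}\Rightarrow JU$ with $eJ=Jy$.
\end{lemma}
\begin{proof}
For $X=JA$ put $e_X=Jy_A$ and $\nu_X=\nu_A$. By Lemma \ref{LEM_adj}, 2-cells $\theta:e_Y\cdot u\Rightarrow v$ correspond bijectively to their transposes $\theta^\flat=p_Y\cdot\theta\circ\nu_Y\cdot u$. For $f:X\to Y$ define $e_f:e_Y\cdot f\Rightarrow JUf\cdot e_X$ by
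\begin{equation}\label{EQ_e}
e_f^\flat=p_f^{-1}\cdot e_X\circ f\cdot\nu_X.
\end{equation}
For a 1-cell $h$ of $\ck$, the axiom \eqref{M} for $\nu$ says that $(Jy)_h$ solves this equation for $f=Jh$. Hence $eJ=Jy$.

Each axiom for $e$ follows, after transposing, from the same axiom for $p$. For \eqref{T2}, using \eqref{EQ_e} first for $g$ and then for $f$:
\begin{align*}
(JUg\cdot e_f\circ e_g\cdot f)^\flat&=p_g^{-1}\cdot JUf\cdot e_X\circ g\cdot e_f^\flat\\
&=(p_g^{-1}\cdot JUf\circ g\cdot p_f^{-1})\cdot e_X\circ g\cdot f\cdot\nu_X\\
&=(p_Z\cdot\gamma\circ p_{g\cdot f}^{-1})\cdot e_X\circ g\cdot f\cdot\nu_X
=(\gamma\cdot e_X\circ e_{g\cdot f})^\flat.
\end{align*}
Both sides of \eqref{T1} have transpose $\lambda\cdot e_X\circ f\cdot\nu_X$, where $\lambda=p_Y\cdot JU\theta\circ p_f^{-1}=p_{f'}^{-1}\circ\theta\cdot p_X$. Both sides of \eqref{T3} have transpose $\nu_X$, since $p_{1_X}=p_X\cdot\iota$.
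\end{proof}

\begin{prop}\label{PROP_ext}
Let $F,F':\ck_D\to\cn$ be pseudofunctors.
\begin{enumerate}
\item[(a)] For every pseudonatural $\alpha:FJ\Rightarrow F'J$ there is a unique colax transformation $\beta:F\Rightarrow F'$ with $\beta J=\alpha$.
\item[(b)] Let $\beta,\beta':F\Rightarrow F'$ be colax transformations with $\beta J$ pseudonatural. The components of any modification $\beta J\to\beta'J$ also form a modification $\beta\to\beta'$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Consider the composite of colax transformations
\[
\delta:\ F\xrightarrow{\ Fe\ }FJU\xrightarrow{\ \alpha U\ }F'JU\xrightarrow{\ F'p\ }F'.
\]
Since $eJ=Jy$, Example \ref{EX_interchange} and $F'[\nu^{-1}]$ give an invertible modification
\[
\xi:\ \delta J=F'pJ\cdot\alpha D\cdot FJy\ \cong\ F'pJ\cdot F'Jy\cdot\alpha\ \cong\ \alpha.
\]
Put $\beta_{JA}=\alpha_A$, and $\beta_f=F'f\cdot\xi_A\circ\delta_f\circ\xi_B^{-1}\cdot Ff$ for $f:JA\to JB$. Being a conjugate of $\delta$ by invertible 2-cells, $\beta$ is a colax transformation, and \eqref{M} for $\xi$ says that $\beta J=\alpha$. Uniqueness follows from (b) applied to the identity of $\alpha$.

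(b) Denote the components by $\Gamma_X:\beta_X\Rightarrow\beta'_X$. The 1-cells at which \eqref{M} holds include all $Jh$, and by \eqref{T1} and \eqref{T2} they are closed under isomorphism and composition. Any $f:JA\to X$ satisfies
\[
f\cong f\cdot p_{JA}\cdot Jy_A\cong p_X\cdot JUf\cdot Jy_A,
\]
so it remains to check \eqref{M} at $r=p_X:W\to X$, where $W=JUX$. By Lemma \ref{LEM_adj}, $r$ has a left adjoint $d$ in the image of $J$. So $\beta_d$ is invertible and \eqref{M} holds at $d$. Applying \eqref{T1}--\eqref{T3} to the counit $\kappa:d\cdot r\Rightarrow 1_W$ gives
\begin{equation}\label{EQ_counit}
F'[\kappa]\cdot\beta_W\circ F'd\cdot\beta_r\circ\beta_d\cdot Fr=\beta_W\cdot F[\kappa],
\end{equation}
and likewise for $\beta'$. Since $F'd\dashv F'r$ and $\beta_d$ is invertible, a 2-cell $\theta:\beta_X\cdot Fr\Rightarrow F'r\cdot\beta'_W$ is determined by
\[
\theta^\sharp=F'[\kappa]\cdot\beta'_W\circ F'd\cdot\theta\circ\beta_d\cdot Fr.
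\]
For the two sides of \eqref{M} at $r$ we find
\begin{align*}
(\beta'_r\circ\Gamma_X\cdot Fr)^\sharp&=\beta'_W\cdot F[\kappa]\circ\Gamma_W\cdot Fd\cdot Fr&&\text{by \eqref{M} at $d$ and \eqref{EQ_counit} for $\beta'$,}\\
(F'r\cdot\Gamma_W\circ\beta_r)^\sharp&=\Gamma_W\circ\beta_W\cdot F[\kappa]&&\text{by interchange and \eqref{EQ_counit}.}
\end{align*}
These agree by interchange.
\end{proof}

\subsection{The main colax adjunction theorem}\label{SUB_main}

\begin{theo}[{\cite[Theorem 4.15]{stepan}}]\label{THM_main}
Let $(D,y)$ be a left Kan pseudomonad on a 2-category $\ck$, let $G:\ck_D\to\cl$ and $H:\cl\to\ck$ be pseudofunctors, and let $(c,s,\sigma,\tau)$ be a biadjunction with left adjoint $GJ$ and right adjoint $H$. Then there is a colax adjunction $(\eta,s,\Psi,\Phi)$ with left adjoint $G$ and right adjoint $JH$. It has the same counit $s$, and both $\Psi$ and $\Phi$ are invertible.
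\end{theo}
\begin{proof}
By Proposition \ref{PROP_ext}(a) there is a colax transformation $\eta:1\Rightarrow JHG$ with $\eta J=Jc$. Then $(sG\cdot G\eta)J=sGJ\cdot GJc$ is pseudonatural and is the domain of $\sigma$. By Proposition \ref{PROP_ext}(b), the 2-cells $\Psi_{JA}:=\sigma_A$ form a modification $sG\cdot G\eta\to 1_G$. Since $\eta JH=JcH$, we may put $\Phi:=J[\tau]:1_{JH}\to JHs\cdot\eta JH$.

We have $\eta_{JA}=Jc_A$ and $\eta_{\eta_{JA}}=\eta_{Jc_A}=J[c_{c_A}]$. The left-hand sides of \eqref{S1} at $JA$ and of \eqref{S2} at $L$ are therefore
\begin{gather*}
J\big[\,H[\sigma_A]\cdot c_A\circ Hs_{GJA}\cdot c_{c_A}\circ\tau_{GJA}\cdot c_A\,\big],\\
s_L\cdot\sigma_{HL}\circ s_{s_L}\cdot GJc_{HL}\circ s_L\cdot(GJ)[\tau_L].
\end{gather*}
Both are identities, by \eqref{S1} and \eqref{S2} for the given biadjunction.
\end{proof}

\begin{rem}[The strict case]
If $J$ is a 2-functor and $\sigma,\tau$ are identities, then so are $\Psi,\Phi$, by their definitions. As the counit is unchanged, this gives the strict variant of the theorem that is applied to 2-monads in \cite[Section 5]{stepan}.
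\end{rem}

\begin{rem}[Coinciding free algebras]\label{REM_labels}
One may prefer to identify $JA$ and $JB$ when they happen to be the same algebra. The theorem transfers to this quotient of $\ck_D$, because the quotient 2-functor $q$ is a 2-equivalence: it has a section $i$, and there is a 2-natural isomorphism $t:1\cong iq$ with $qt=1$. Explicitly, suppose that $G=\bar Gq$, and put $R=JH$ and $\bar\eta=q\eta i$. Up to the constraints $\iota$, the 2-cells $\omega_X=q\eta_{t_X}$ form an invertible modification $\bar\eta q\to q\eta$. Put $\bar\Psi=\Psi i$ and $\bar\Phi=qRs\cdot\omega^{-1}R\circ q\Phi$. Then
\[
\bar\Psi_{qX}=\Psi_X\circ s_{GX}\cdot\bar G\omega_X,\qquad
\bar\eta_{\bar\eta_{qX}}=q\eta_{\eta_X}\circ\omega_{RGX}\cdot q\eta_X,
\]
the first for all $X$ by \eqref{M} at $t_X$, the second for $X=iqX$ by \eqref{T2}. So $\omega$ cancels from \eqref{S1} and \eqref{S2}, and $(\bar\eta,s,\bar\Psi,\bar\Phi)$ is a colax adjunction between $\bar G$ and $qJH$.
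\end{rem}

\section{Relative Kan extensions and the comma 2-category}\label{SEC_bunge}

We now turn to \cite[Theorem 3.3]{stepan}, which extends results of Bunge \cite{bunge} and Gray \cite{gray} from 2-functors to pseudofunctors. The tool is Gray's 2-comma category \cite[I,2.5]{gray}, formed for a pseudofunctor.

Let $V:\cb\to\ca$ be a pseudofunctor, and suppose that for each $A\in\ca$ we are given an object $FA\in\cb$ and a 1-cell $\eta_A:A\to VFA$.

\begin{defi}
A \textit{$V$-extension} of $f:A\to VB$ is a pair $(b:FA\to B,\ \alpha:f\Rightarrow Vb\cdot\eta_A)$ such that for every pair $(b',\alpha')$ of this shape there is a unique $\zeta:b\Rightarrow b'$ with $V\zeta\cdot\eta_A\circ\alpha=\alpha'$.
\end{defi}

\begin{theo}[{\cite[Theorem 3.3]{stepan}}]\label{THM_bunge}
Suppose that every $f:A\to VB$ has a chosen $V$-extension. Denote that of $1_{VB}$ by $(\epsilon_B,\Phi_B)$, and that of $\eta_{A'}\cdot a$, for $a:A\to A'$, by $(Fa,\eta_a)$.
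\begin{enumerate}
\item[(a)] Assume that for every $f:A\to VB$ the pair
\[
(\epsilon_B\cdot Ff,\ \gamma^{-1}\cdot\eta_A\circ V\epsilon_B\cdot\eta_f\circ\Phi_B\cdot f)
\]
is a $V$-extension. Then these data extend to a colax functor $F$, colax transformations $\eta:1\Rightarrow VF$ and $\epsilon:FV\Rightarrow 1$, and a modification $\Phi:1_V\to V\epsilon\cdot\eta V$.
\item[(b)] Assume in addition that for all $a:A\to A'$ and $a':A'\to A''$ the pairs
\[
(1_{FA},\ \iota^{-1}\cdot\eta_A),\qquad(Fa'\cdot Fa,\ \gamma^{-1}\cdot\eta_A\circ VFa'\cdot\eta_a\circ\eta_{a'}\cdot a)
\]
are $V$-extensions. Then $F$ is a pseudofunctor, and there is an invertible $\Psi$ making $(\eta,\epsilon,\Psi,\Phi)$ a colax adjunction.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\ce$ be the following 2-category. An object is a triple $(A,B,f:A\to VB)$. A 1-cell from it to $(A',B',f')$ is a triple $(a,b,\alpha:f'\cdot a\Rightarrow Vb\cdot f)$. A 2-cell $(a,b,\alpha)\Rightarrow(a_1,b_1,\alpha_1)$ is a pair $(\theta:a\Rightarrow a_1,\ \zeta:b\Rightarrow b_1)$ with
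\begin{equation}\label{EQ_cell}
V\zeta\cdot f\circ\alpha=\alpha_1\circ f'\cdot\theta.
\end{equation}
The 2-cells compose componentwise, the identity 1-cells are $(1,1,\iota^{-1}\cdot f)$, and
\[
(a',b',\alpha')\cdot(a,b,\alpha)=(a'\cdot a,\ b'\cdot b,\ \gamma^{-1}\cdot f\circ Vb'\cdot\alpha\circ\alpha'\cdot a).
\]
This is strictly associative and unital by the axioms for $V$. The projections $P:\ce\to\ca$ and $Q:\ce\to\cb$ are 2-functors. There is a pseudofunctor $\hat V:\cb\to\ce$ with $P\hat V=V$ and $Q\hat V=1$, given by $\hat VB=(VB,B,1)$ and $\hat Vb=(Vb,b,1)$, with constraints $(\gamma,1)$ and $(\iota,1)$.

Call a 1-cell $u$ of $\ce$ \textit{rigid} if, for every parallel $v$, each 2-cell $Pu\Rightarrow Pv$ has exactly one lift $u\Rightarrow v$ along $P$. Rigidity is invariant under isomorphism, and a lift of an invertible 2-cell between two rigid 1-cells is invertible. Above all, \textit{parallel 2-cells with a rigid source are equal as soon as their images under $P$ are.}

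Put $\hat FA=(A,FA,\eta_A)$. By \eqref{EQ_cell}, a 1-cell $(a,b,\alpha)$ out of $\hat FA$ is rigid whenever $(b,\alpha)$ is a $V$-extension. So the following are rigid:
\[
\hat Fa=(a,Fa,\eta_a):\hat FA\to\hat FA',\qquad\hat\epsilon_B=(1,\epsilon_B,\Phi_B):\hat FVB\to\hat VB.
\]

(a) Define $\hat F\theta$ as the lift of $\theta$, and the constraints of $\hat F$ as the lifts of identities. Every axiom of a colax functor equates two 2-cells with a source $\hat Fa$ and the same image under $P$. Hence $\hat F$ is a colax functor with $P\hat F=1$, and we set $F=Q\hat F$. Condition \eqref{EQ_cell} for $\hat F\theta$ and for the two constraints is \eqref{T1}--\eqref{T3} for $\eta$.

By hypothesis, every $\hat\epsilon_B\cdot\hat Ff$ is rigid. For $b:B\to B'$ let $\hat\epsilon_b:\hat\epsilon_{B'}\cdot\hat FVb\Rightarrow\hat Vb\cdot\hat\epsilon_B$ be the lift of $1_{Vb}$. The axioms \eqref{T1}--\eqref{T3} for $\hat\epsilon:\hat FV\Rightarrow\hat V$ have rigid sources, and $P$ sends them to the axioms for the identity of $V$, so they hold. Set $\epsilon=Q\hat\epsilon$. Condition \eqref{EQ_cell} for $\hat\epsilon_b$ is \eqref{M} for $\Phi$.

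(b) Now $1_{\hat FA}$ and $\hat Fa'\cdot\hat Fa$ are rigid, so $\hat F$ and $F$ are pseudofunctors. The 1-cell $\hat\eta_A=(\eta_A,1,\iota^{-1}\cdot\eta_A):\hat FA\to\hat VFA$ is rigid too. So the lift $\hat\Psi_A:\hat\epsilon_{FA}\cdot\hat F\eta_A\Rightarrow\hat\eta_A$ of $1_{\eta_A}$ is invertible. Set $\Psi_A=Q\hat\Psi_A$. Condition \eqref{EQ_cell} for $\hat\Psi_A$ is \eqref{S1}.

Finally, $\hat\eta_{A'}\cdot\hat Fa=(\eta_{A'}\cdot a,Fa,\eta_a)$, and $\hat Vb\cdot\hat\eta_A=(Vb\cdot\eta_A,b,1)$ for any $b:FA\to B$. Thus $\ce$ has 2-cells $(\eta_a,1):\hat\eta_{A'}\cdot\hat Fa\Rightarrow\hat VFa\cdot\hat\eta_A$ and $(\Phi_B,1):\hat\epsilon_B\Rightarrow\hat V\epsilon_B\cdot\hat\eta_{VB}$. We claim that
\begin{align*}
\hat VFa\cdot\hat\Psi_A\circ\hat\epsilon_{Fa}\cdot\hat F\eta_A\circ\hat\epsilon_{FA'}\cdot\hat F[\eta_a]&=(\eta_a,1)\circ\hat\Psi_{A'}\cdot\hat Fa,\\
\hat V\epsilon_B\cdot\hat\Psi_{VB}\circ\hat\epsilon_{\epsilon_B}\cdot\hat F\eta_{VB}\circ\hat\epsilon_B\cdot\hat F[\Phi_B]&=(\Phi_B,1).
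\end{align*}
In the first equation both sides lift $\eta_a$, and their source is isomorphic to the rigid 1-cell $\hat\epsilon_{FA'}\cdot\hat F(\eta_{A'}\cdot a)$. In the second both sides lift $\Phi_B$, and their source is the rigid 1-cell $\hat\epsilon_B$. So both hold. Applying $Q$ to them gives \eqref{M} for $\Psi$, and \eqref{S2}.
\end{proof}

\end{document}
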